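\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\dBM}{d_{\mathrm{BM}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inter}{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Sharp Lipschitz bounds for the centro-affine spectrum]{Sharp Lipschitz bounds\\ for the centro-affine spectrum}
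\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $n\geq2$, we prove that the first nonconstant even centro-affine eigenvalues of origin-symmetric convex bodies in $\R^n$ satisfy $|\lambda_{1,e}(K)-\lambda_{1,e}(L)|\leq4n(n+1)\log\dBM(K,L)$, and that the constant is optimal, already for polytopes. More generally, we determine the local Lipschitz constant of every eigenvalue at every convex body with the origin in its interior, and the optimal H\"older exponent of the resolvent.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq2$. We write $\cK$ for the class of convex bodies in $\R^n$ with the origin in their interior, $\cK_e$ for the origin-symmetric ones, and
\[
d(K,L)=\min\{b/a:\ a,b>0,\ aK\subseteq L\subseteq bK\},\qquad \dBM(K,L)=\min_{\ell\in\mathrm{GL}(n)}d(K,\ell L).
\]
Hu and Ivaki \cite[Thm.~1.1]{HI26b} proved that the first nonconstant even centro-affine eigenvalue $\lambda_{1,e}$ is Hausdorff continuous on origin-symmetric polytopes. We obtain the optimal Lipschitz bound, for arbitrary bodies.

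\begin{theorem}\label{thm:even}
For all $K,L\in\cK_e$,
\[
|\lambda_{1,e}(K)-\lambda_{1,e}(L)|\leq4n(n+1)\log\dBM(K,L).
\]
In every dimension the constant $4n(n+1)$ is the smallest possible, even for polytopes.
\end{theorem}

This follows from a statement about the whole spectrum, which requires no symmetry. Let $0=\lambda_0(K)<\lambda_1(K)\leq\cdots$ be the centro-affine eigenvalues of $K\in\cK$, and let $\lambda_{k,e}(K)$ be the even ones when $K\in\cK_e$. They are defined in Section~\ref{sec:background}; a polytope with at most $k$ facets has $\lambda_k=\infty$. For $k\geq1$ put $\gamma_k=1-(n-1)/\lambda_k\in[0,1]$.

\begin{theorem}\label{thm:all}
Let $K\in\cK$ and $k\geq1$.
\begin{enumerate}
\item[(i)] For every $L\in\cK$,
\[
\gamma_k(L)\leq\dBM(K,L)^{2(n-1)}\gamma_k(K),\qquad
\Bigl|\frac1{\lambda_k(K)}-\frac1{\lambda_k(L)}\Bigr|\leq2\log\dBM(K,L).
\]
\item[(ii)] If $\lambda_k(K)<\infty$, then
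\[
\limsup_{\substack{L,L'\to K\\ \dBM(L,L')>1}}\frac{|\lambda_k(L)-\lambda_k(L')|}{\log\dBM(L,L')}=2\lambda_k(K)\bigl(\lambda_k(K)-n+1\bigr),
\]
whether $L,L'$ range over $\cK$ or only over polytopes. Convergence is in the Hausdorff metric.
\end{enumerate}
The same statements hold for $\lambda_{k,e}$ within $\cK_e$.
\end{theorem}

For the operator itself the correct exponent is $1/2$. Let $G_K=n(n-\Delta_K)^{-1}$ be the resolvent, acting on zero-homogeneous functions, and let $\norm{\cdot}_K$ be the operator norm induced by $L^2(K)$.

\begin{theorem}\label{thm:res}
If $K,L\in\cK$ and $b=n(d(K,L)-1)<1$, then
\[
\norm{G_K-G_L}_K\leq17\sqrt b.
\]
For every $n$ and every $b\in(0,1)$ there are origin-symmetric boxes with $\norm{G_K-G_L}_K\geq\frac14\sqrt b$.
\end{theorem}

To prove the upper bounds, we join two smooth bodies by a path and move all derivatives off its velocity. The derivative of an eigenvalue $\lambda$ becomes the integral of the velocity against a difference of two nonnegative densities, each of total mass $2\lambda(\lambda-n+1)$ (Lemma~\ref{lem:eig}). No curvature enters this bound. We pass to arbitrary bodies using the dual energy of \cite{HI26b} (Lemma~\ref{lem:approx}). For the lower bound in Theorem~\ref{thm:all}(ii), we move a simple polytope toward the polytope obtained by placing a low pyramid on each facet (Proposition~\ref{prop:sharp}).

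We also show that the definitions of $\lambda_{1,e}$ for nonsmooth bodies in \cite{KM22,Mil24,HL25} all agree with ours (Proposition~\ref{prop:mixed}). Thus Theorem~\ref{thm:even} is a sharp quantitative form of the continuity conjectured by He and Liu \cite[Conj.~5]{HL25}. Theorem~\ref{thm:res} gives a rate for the eigenfunction convergence in \cite[Cor.~3.6]{HI26b} (Corollary~\ref{cor:eigenfunctions}). At large distances, the optimal exponent in Theorem~\ref{thm:all}(i) drops from $2(n-1)$ to $n-1$ (Proposition~\ref{prop:large}). Further related work is discussed at the end of Section~\ref{sec:large}.

\section{Background}\label{sec:background}

For $K\in\cK$, let $h_K$, $q_K$ and $S_K$ be the support function, Minkowski functional and surface-area measure. Euclidean derivatives are denoted by $D$, and spherical measure by $d\omega$. We write $K\in C^\infty_+$ if $q_K$, or equivalently $h_K$, is smooth away from the origin with Hessian of rank $n-1$. If $K$ and $L$ contain $rB_2^n$ and are at Hausdorff distance $\delta$, then $\log d(K,L)\leq2\delta/r$. A quadratic form and its bilinear form are denoted by the same letter.

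\subsection{The spectrum of a convex body}
We identify $f\in L^2(\Sn)$ with its zero-homogeneous extension, and hence with a function on $\partial K$. Following \cite[Def.~3.2]{HI26b}, put
\[
\Phi(q,f,X)=-2\int_{\R^n}f\dv X\,dx-\int_{\R^n}X^{\mathsf T}\,d(D^2q)X,
\]
and define the mass and the energy by
\begin{equation}\label{eq:dual}
\sM_K(f)=n\int_Kf^2\,dx,\qquad \sL_K(f)=(n-1)\sup_{X\in C_c^\infty(\inter K;\R^n)}\Phi(q_K,f,X).
\end{equation}
The supremum is the squared dual norm of $X\mapsto\int f\dv X$ with respect to a Hilbert seminorm, and it is lower semicontinuous in $f$. Hence $\sL_K$ is a closed quadratic form on $\{\sL_K<\infty\}$. Let $-\Delta_K$ be the associated operator, self-adjoint with respect to $\sM_K$ on the closure of this space. Set
\[
\lambda_k(K)=\inf_{\dim W=k+1}\ \sup_{0\neq f\in W}\frac{\sL_K(f)}{\sM_K(f)}\in[0,\infty].
\]
For $K\in\cK_e$, restriction to even functions defines $\lambda_{k,e}(K)$.

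For $w\in L^2(\Sn)$, let $G_Kw$ be the unique minimizer of $f\mapsto\sL_K(f)+n\sM_K(f-w)$. Thus $G_K$ is $n(n-\Delta_K)^{-1}$, extended by zero on the orthogonal complement of $\{\sL_K<\infty\}$. When $G_K$ is compact, its min-max values are $n/(n+\lambda_k(K))$.

\subsection{Mixed volumes}
We use the standard theory in \cite[Secs.~1.7, 2.4, 5.1]{Sch14}. Mixed volumes $\cV$ and mixed area measures $S$ extend multilinearly to the space $\cD$ of differences of support functions. The expression
\[
n\cV(\phi_1,\dots,\phi_n)=\int_{\Sn}\phi_1\,dS(\phi_2,\dots,\phi_n)
\]
is symmetric. We say that $\phi_j\to\phi$ in $\cD$ if these functions can be written as differences of support functions of convergent bodies. Mixed volumes are continuous for this convergence. Therefore
\[
\sm_K(\phi)=\int_{\Sn}\frac{\phi^2}{h_K}\,dS_K,\qquad
\se_K(\phi)=(n-1)\sm_K(\phi)-n(n-1)\cV(\phi,\phi,K[n-2])
\]
are jointly continuous in $K\in\cK$ and $\phi\in\cD$. We need two further facts.
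\begin{enumerate}
\item[(A)] If $F$ is smooth and one-homogeneous on $(0,\infty)^r$, then $F(h_{K_1},\dots,h_{K_r})$ belongs to $\cD$ and depends continuously on $K_1,\dots,K_r\in\cK$. Indeed, on a closed convex cone in $(0,\infty)^r\cup\{0\}$, both $F+C|\cdot|$ and $C|\cdot|$ are convex with nonnegative partial derivatives when $C$ is large.
\item[(B)] If all directional derivatives of $\phi\in\cD$ vanish at $\xi\in\Sn$, then $S(\phi,K[n-2])$ has no atom at $\xi$. Indeed, the atom of $S(L,K[n-2])$ is a mixed volume of the faces with normal $\xi$, and the face of $L$ has support function $h_L'(\xi;\cdot)$.
\end{enumerate}

\subsection{Smooth bodies and polytopes}
For a one-homogeneous $\phi$, we regard $f=\phi/h_K$ as a function on $\partial K$ by evaluating it at the outer normal; that is, $f=\phi(Dq_K)$. For $K\in C^\infty_+$ and smooth $\phi$, we check in Section~\ref{sec:variation} that
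\begin{equation}\label{eq:HBM}
\Delta_Kf+(n-1)f=\tr\bigl((D^2h_K)^{-1}D^2\phi\bigr),
\end{equation}
with the Hessians restricted to the tangent space. So $\Delta_K$ is the Hilbert--Brunn--Minkowski operator in the normalization of \cite{Mil24}. For $K\in C^\infty_+$ we use three known results. Hilbert's theorem says that $\lambda_1(K)=n-1$ \cite[Thm.~5.3]{KM22}. The spectrum and the even spectrum are invariant under $\mathrm{GL}(n)$ \cite[Thm.~5.8]{KM22}. Finally, if $K$ is origin-symmetric, then by \cite[Thm.~1.1]{Mil24},
\begin{equation}\label{eq:milman}
\lambda_{1,e}(K)\leq2n=\lambda_{1,e}(B_2^n).
\end{equation}

Let $P\in\cK$ be a polytope with facets $F_i$, unit normals $u_i$ and support numbers $h_i$. For adjacent facets, let $\theta_{ij}$ be the angle between $u_i$ and $u_j$. Put
\[
m_i=h_i\mathcal H^{n-1}(F_i),\qquad c_{ij}=\frac{h_ih_j\mathcal H^{n-2}(F_i\cap F_j)}{\sin\theta_{ij}},
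\]
with $c_{ij}=0$ for other pairs. Since $D^2q_P$ vanishes inside the cones over the facets, a function of finite energy has a constant value $f_i$ on each $F_i$. For such facet functions, \cite[Thm.~3.3]{HI26b} gives
\[
\sM_P(f)=\sum_im_if_i^2,\qquad \sL_P(f)=\sum_{i<j}c_{ij}(f_i-f_j)^2.
\]
(That paper assumes $n\geq3$; the same proof applies in the plane, where $\mathcal H^0$ counts points.) Hence $\Delta_P$ is the graph Laplacian of \cite{HI26a,HI26b}.

Suppose either that $K$ and $\phi$ are smooth as above, or that $K$ is a polytope and $\phi$ is linear on each of its normal cones. Then $f=\phi/h_K$ satisfies
\begin{equation}\label{eq:area}
(n-1)S(\phi,K[n-2])=\bigl(\Delta_Kf+(n-1)f\bigr)S_K.
\end{equation}
In the smooth case this is \eqref{eq:HBM}. For a polytope, $h_K+s\phi$ defines a polytope with the same normal fan for small $|s|$, and the derivative of the area of $F_i$ is
\[
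\sum_{j\sim i}\mathcal H^{n-2}(F_i\cap F_j)\frac{h_jf_j-h_if_i\cos\theta_{ij}}{\sin\theta_{ij}}
=\frac1{h_i}\sum_jc_{ij}(f_j-f_i)+(n-1)f_i\mathcal H^{n-1}(F_i).
\]
In both cases, integrating $\phi$ against \eqref{eq:area} gives
\begin{equation}\label{eq:forms}
\sM_K(f)=\sm_K(\phi),\qquad\sL_K(f)=\se_K(\phi).
\end{equation}

\section{Estimates for smooth bodies}

\subsection{The first variation of the energy}\label{sec:variation}
Let $K\in C^\infty_+$ and $q=q_K$. Unmarked integrals in this section are over $\Sn$ with respect to $q^{-n}d\omega$, so that $\sM_K(f)=\int f^2$. For $x\neq0$ we have $\R^n=T_x\oplus\R x$, where $T_x=Dq(x)^\perp$, and $D^2q/q$ is an inner product on $T_x$. For smooth zero-homogeneous $u,v$, define a one-homogeneous field $\nabla u$ and a function $\Gamma(u,v)$ by
\[
\nabla u\in T_x,\qquad D^2q\,\nabla u=q\,Du,\qquad\Gamma(u,v)=\ip{Du}{\nabla v}=q^{-1}D^2q(\nabla u,\nabla v).
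\]
If $Z$ is a smooth one-homogeneous field, then $q^{-n}Z$ has the same flux through all spheres centered at the origin. Consequently,
\begin{equation}\label{eq:div}
\int\bigl(\dv Z-nq^{-1}\ip{Dq}Z\bigr)=0.
\end{equation}
In particular, $\int\Gamma(u,v)=-\int u\dv\nabla v$.

If $\sL_K(f)<\infty$, then testing with fields supported in a spherical shell shows that $f\in H^1(\Sn)$. For $f\in H^1(\Sn)$ and $Z=\nabla f/q$,
\[
\Phi(q,f,X)=\int_KD^2q(Z,Z)\,dx-\int_KD^2q(X-Z,X-Z)\,dx.
\]
Taking the supremum and using polar coordinates gives $\sL_K(f)=\int\Gamma(f,f)$. Thus $\Delta:=\Delta_K=\dv\nabla$. For $f=\phi(Dq)$ we have $\nabla f=q\,D\phi(Dq)-fx$, so
\[
\Delta f+(n-1)f=q\tr\bigl(D^2\phi(Dq)\,D^2q\bigr).
\]
Differentiating $Dh_K(Dq)=x/q$ shows that this is \eqref{eq:HBM}.

Let $X=\nabla u$. Differentiating $\ip{Dq}X=0$ and using homogeneity, we get
\begin{equation}\label{eq:block}
D_WX=H_uW-\ip{Du}Wx\quad(W\in T_x),\qquad D_xX=X,
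\end{equation}
where $H_u$ is an endomorphism of $T_x$ with trace $\Delta u$. It is self-adjoint for $D^2q/q$, because differentiating $D^2q\,X=q\,Du$ gives
\[
D^2q(H_uW,W')=q\,D^2u(W,W')-D^3q(X,W,W')\qquad(W,W'\in T_x).
\]
For a self-adjoint endomorphism $H$ we write $|H|^2=\tr H^2\geq0$.

\begin{lemma}\label{lem:var}
Let $K_s$ be a smooth family in $C^\infty_+$, and let $g=-\dot q/q$, where a dot denotes $\partial_s$. For fixed smooth $u,v$, we have $\dot\sM(u,v)=n\int guv$ and
\begin{align}
\dot\sL(u,v)&=\int\bigl((n-1)g\,\Gamma(u,v)-q^{-1}D^2\dot q(\nabla u,\nabla v)\bigr)\label{eq:var1}\\
&=\int g\bigl(\tr(H_uH_v)+\Delta u\,\Delta v+2(n-1)\Gamma(u,v)+\Gamma(u,\Delta v)+\Gamma(v,\Delta u)\bigr).\label{eq:var2}
\end{align}
Moreover,
\begin{equation}\label{eq:bochner}
\int|H_u|^2=\int(\Delta u)^2-(n-2)\int\Gamma(u,u).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $\partial_sq^{-n}=ngq^{-n}$. Put $X=\nabla u$ and $Y=\nabla v$. Differentiating $D^2q\,Y=q\,Dv$ in $s$ and pairing with $X/q$ gives
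\[
\ip{Du}{\dot Y}=-g\,\Gamma(u,v)-q^{-1}D^2\dot q(X,Y),
\]
which proves \eqref{eq:var1}. Since $\dot q=-gq$ and $X,Y\in T_x$, this can be written as
\begin{equation}\label{eq:var3}
\dot\sL(u,v)=\int\bigl(ng\,\Gamma(u,v)+D^2g(X,Y)\bigr).
\end{equation}
Now $D^2g(X,Y)=D_Y(D_Xg)-\ip{Dg}Z$ with $Z=D_YX$. Two applications of \eqref{eq:div} give
\[
\int D_Y(D_Xg)=-\int\Delta v\,D_Xg=\int g\bigl(\Delta u\,\Delta v+\Gamma(u,\Delta v)\bigr).
\]
By \eqref{eq:block}, $\ip{Dq}Z=-q\,\Gamma(u,v)$ and
\[
\dv Z=\tr(DX\,DY)+\Gamma(v,\Delta u)=\tr(H_uH_v)-2\Gamma(u,v)+\Gamma(v,\Delta u).
\]
Applying \eqref{eq:div} to $gZ$, we conclude that, for every smooth $g$,
\[
\int D^2g(X,Y)=\int g\bigl(\tr(H_uH_v)+\Delta u\,\Delta v+(n-2)\Gamma(u,v)+\Gamma(u,\Delta v)+\Gamma(v,\Delta u)\bigr).
\]
Together with \eqref{eq:var3}, this is \eqref{eq:var2}. The choice $g=1$, $v=u$ gives \eqref{eq:bochner}, which is Milman's centro-affine Bochner formula \cite{Mil25}.
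\end{proof}

\subsection{Eigenvalues}
Everything in this subsection applies equally to $\lambda_{k,e}$, with origin-symmetric bodies and even functions.

\begin{lemma}\label{lem:eig}
In the setting of Lemma~\ref{lem:var}, let $k\geq1$, $\lambda=\lambda_k(K_s)$ and $\mu=\lambda-n+1\geq0$. Then $\lambda$ is locally Lipschitz in $s$. At each point of differentiability there is a unit-mass eigenfunction $f$ for $\lambda$ such that, with $A=H_f+f\,\mathrm{Id}$,
\begin{equation}\label{eq:hadamard}
\dot\lambda=\int g\bigl(|A|^2+\mu(\lambda+1)f^2-2\mu\,\Gamma(f,f)\bigr),\qquad\int|A|^2=\mu(\lambda-1).
\end{equation}
In particular, $|\dot\lambda|\leq2\lambda\mu\max g$ if $g\geq0$.
\end{lemma}

\begin{proof}
The forms at $s$ and $t$ agree up to factors $1+O(|t-s|)$, so $\lambda$ is locally Lipschitz. Choose unit-mass eigenfunctions $f_t$ for $\lambda(t)$. Along a sequence $t\to s$, they converge weakly in $H^1$ and strongly in $L^2$ to a unit-mass eigenfunction $f$ for $\lambda(s)$, which is smooth by elliptic regularity. The two eigenvalue equations give
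\[
(\lambda(t)-\lambda(s))\sM_t(f_t,f)=(\sL_t-\sL_s)(f_t,f)-\lambda(s)(\sM_t-\sM_s)(f_t,f).
\]
Hence $\dot\lambda=\dot\sL(f)-\lambda\dot\sM(f)$, and \eqref{eq:var2} yields
\[
\dot\lambda=\int g\bigl(|H_f|^2+(\lambda^2-n\lambda)f^2-2\mu\,\Gamma(f,f)\bigr).
\]
Since $|A|^2=|H_f|^2+(n-1-2\lambda)f^2$, this and \eqref{eq:bochner} prove \eqref{eq:hadamard}. The functions $|A|^2+\mu(\lambda+1)f^2$ and $2\mu\,\Gamma(f,f)$ are nonnegative, and each has integral $2\lambda\mu$. The last claim follows.
\end{proof}

Let $K,L\in C^\infty_+$ and $d=d(K,L)$. Dilations change neither the eigenvalues nor the resolvent, so we may assume $K\subseteq L\subseteq dK$. Consider the bodies $K_s\in C_+^\infty$ given by
\begin{equation}\label{eq:path}
q_s=(1-s)q_K+sq_L\quad(0\leq s\leq1),\qquad\text{for which}\qquad0\leq g\leq\frac{d-1}{d-s(d-1)}\leq d-1.
\end{equation}
Then $\int_0^1\max g\,ds\leq\log d$. By Lemma~\ref{lem:eig},
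\[
|\dot\gamma_k|=(n-1)\lambda^{-2}|\dot\lambda|\leq2(n-1)\gamma_k\max g.
\]
Gr\"onwall's inequality and linear invariance now give
\begin{equation}\label{eq:smooth}
\gamma_k(L)\leq\dBM(K,L)^{2(n-1)}\gamma_k(K)\qquad(K,L\in C^\infty_+).
\end{equation}

\subsection{Resolvents}

\begin{proposition}\label{prop:res}
The upper bound in Theorem~\ref{thm:res} holds for $K,L\in C^\infty_+$.
\end{proposition}

\begin{proof}
Assume $b>0$ and use the path \eqref{eq:path}. Fix $s\in(0,1)$, put $\sigma=\min(s,1-s)$, and let $w,z$ be smooth with $\sM_s(w)=\sM_s(z)=1$. Set $u=G_{K_s}w$ and $v=G_{K_s}z$. We differentiate the equation $\sL(u,\cdot)+n\sM(u-w,\cdot)=0$ with $w$ fixed, and test with $v$. Since $n(u-w)=\Delta u$,
\begin{equation}\label{eq:resder}
n\sM(\dot u,z)=-\dot\sL(u,v)-n\int gv\,\Delta u.
\end{equation}
For $T\geq1$ write $u=u'+u''$, where $u'$ is the spectral component with eigenvalues at most $nT$, and split $v$ in the same way. Expansion in eigenfunctions gives
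\[
\sM(u)\leq1,\quad\sL(u)\leq\frac n4,\quad\sM(\Delta u)\leq n^2,\quad\sL(\Delta u')\leq n^3T,\quad\sL(u'')\leq\frac nT.
\]
The first three bounds also hold for $u'$, and the same bounds hold for $v$. Since $0\leq g\leq b/n$, the last term of \eqref{eq:resder} is at most $nb$ in absolute value. By \eqref{eq:var2}, \eqref{eq:bochner} and the Cauchy--Schwarz inequality,
\[
|\dot\sL(u',v')|\leq nb\bigl(\tfrac52+\sqrt T\bigr).
\]
Convexity of $q_K$ and $q_L$ gives $\pm D^2\dot q\leq\sigma^{-1}D^2q_s$. Hence, by \eqref{eq:var1},
\[
|\dot\sL(u',v'')|+|\dot\sL(u'',v)|\leq(b+\sigma^{-1})\,n/\sqrt T.
\]
With $T=1/(b\sigma)$ we obtain $\norm{\partial_sG_{K_s}}_{K_s}\leq\frac92b+2\sqrt{b/\sigma}$. Finally, $\sM_K\leq\sM_s\leq d^n\sM_K\leq e\,\sM_K$. Integration in $s$ gives
\[
\norm{G_K-G_L}_K\leq\sqrt e\,\bigl(\tfrac92b+4\sqrt{2b}\bigr)\leq17\sqrt b.\qedhere
\]
\end{proof}

\section{Passage to arbitrary convex bodies}

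\subsection{Smooth approximation}

\begin{lemma}\label{lem:approx}
For every $K\in\cK$ there are $K_j\in C^\infty_+$, origin-symmetric if $K$ is, such that $K_j\to K$ and $G_{K_j}\to G_K$ in operator norm. Consequently, $G_K$ is compact and $\lambda_k(K_j)\to\lambda_k(K)$ in $[0,\infty]$. The same holds for $\lambda_{k,e}$.
\end{lemma}

\begin{proof}
Let $\vartheta_j$ be smooth probability densities on $\mathrm{SO}(n)$ whose supports shrink to the identity, and put $R_jf=\int f(\rho^{-1}\,\cdot\,)\vartheta_j(\rho)\,d\rho$. Define $K_j$ by $q_{K_j}=R_jq_K+|\cdot|/j$. Then $K_j\in C_+^\infty$ and $K_j\to K$. By Proposition~\ref{prop:res}, $G_{K_j}$ converges in norm to an operator $G$. We show that $G=G_K$.

If $f_j\to f$ in $L^2(\Sn)$, then $\Phi(q_{K_j},f_j,X)\to\Phi(q_K,f,X)$ for each $X\in C_c^\infty(\inter K;\R^n)$, and $X$ is admissible for $K_j$ when $j$ is large. As in \cite[Prop.~3.5]{HI26b}, this gives
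\[
\sL_K(f)\leq\liminf\sL_{K_j}(f_j).
\]
In the other direction, choose $t_j\to1$ with $\rho^{-1}K_j\subseteq t_jK$ for all $\rho\in\operatorname{supp}\vartheta_j$. For $X\in C_c^\infty(\inter K_j;\R^n)$, linearity of $\Phi$ in $(q,f)$ and convexity of $|\cdot|$ give
\[
\Phi(q_{K_j},R_jf,X)\leq\int\Phi(q_K,f,\rho^{-1}\circ X\circ\rho)\,\vartheta_j(\rho)\,d\rho\leq\frac{t_j^{n-1}}{n-1}\sL_K(f).
\]
Here we used $\Phi(q,f,X(\cdot/t))=t^{n-1}\Phi(q,f,X)$. Thus $\limsup\sL_{K_j}(R_jf)\leq\sL_K(f)$, while $R_jf\to f$ in $L^2$. Comparing the minimizer $G_{K_j}w$ with $R_jf$ and letting $j\to\infty$, we get
\[
\sL_K(Gw)+n\sM_K(Gw-w)\leq\sL_K(f)+n\sM_K(f-w)
\]
for all $f$. So $G=G_K$. The operators $q_{K_j}^{-n/2}G_{K_j}q_{K_j}^{n/2}$ are compact and self-adjoint on $L^2(d\omega)$ and converge in norm, so their min-max values converge. In the symmetric case they preserve the even functions.
\end{proof}

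\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:even}--\ref{thm:res}]
By Lemma~\ref{lem:approx}, the inequalities $\lambda_1\geq n-1$, \eqref{eq:milman} and \eqref{eq:smooth}, as well as Proposition~\ref{prop:res}, extend to arbitrary bodies. With $d=\dBM(K,L)$ we then have
\[
\gamma_k(L)-\gamma_k(K)\leq1-d^{-2(n-1)}\leq2(n-1)\log d,
\]
which completes Theorem~\ref{thm:all}(i). In particular, the eigenvalues are continuous.

The derivative of $\log(1-(n-1)/\lambda)$ equals $(n-1)/(\lambda(\lambda-n+1))$, which decreases on $(n-1,\infty)$. Hence, if $\Lambda=\max\{\lambda_k(K),\lambda_k(L)\}<\infty$, then
\[
|\lambda_k(K)-\lambda_k(L)|\leq2\Lambda(\Lambda-n+1)\log d.
\]
(If one of the two eigenvalues equals $n-1$, then so does the other, by (i).) The same holds for even eigenvalues. This proves the upper bound in Theorem~\ref{thm:all}(ii). For $\lambda_{1,e}$ we have $\Lambda\leq2n$, which gives the inequality in Theorem~\ref{thm:even}.
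\end{proof}

\begin{corollary}\label{cor:eigenfunctions}
Suppose that $\lambda_k(K)<\infty$ and that $L$ is sufficiently close to $K$. Every eigenfunction $f$ for $\lambda_k(L)$ with $\sM_K(f)=1$ lies within $\sM_K$-distance $C(K,k)\sqrt{d(K,L)-1}$ of the eigenspace for $\lambda_k(K)$. The same holds for even eigenfunctions.
\end{corollary}

\begin{proof}
The number $\tau=n/(n+\lambda_k(K))$ is isolated in the spectrum of $G_K$. By the bounds just proved, $\sM_K(G_Kf-\tau f)\leq C(d(K,L)-1)$. Apply the spectral theorem.
\end{proof}

\subsection{Agreement with the mixed-volume definitions}
We use the following theorem of Chou and Wang \cite{CW06}: for $p>n$ and a smooth positive function $F$ on $\Sn$, there is a unique $K'\in C^\infty_+$ with $h_{K'}^{1-p}\,dS_{K'}=F\,d\omega$.

\begin{lemma}\label{lem:convex}
Let $K\in C^\infty_+$, let $w$ be smooth with $|w|\leq B$, and let $0<t\leq1$. There is $K'\in C^\infty_+$ with $e^{-Bt}K\subseteq K'\subseteq e^{Bt}K$ such that $v=(h_{K'}-h_K)/(th_K)$ satisfies
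\[
(\sL_K+n\sM_K)(v-G_Kw)\leq C(n,B)\,t\Vol(K).
\]
If $K$ is origin-symmetric and $w$ is even, then $K'$ is origin-symmetric.
\end{lemma}

\begin{proof}
Regard $w$ as a function of the normal of $K$. The theorem above, with $p=2n$, provides $K'$ such that
\[
J:=\frac{dS_{K'}}{dS_K}=r^{2n-1}e^{-ntw},\qquad r=\frac{h_{K'}}{h_K}=1+tv.
\]
The symmetry claim follows from uniqueness. At a maximum of $r$ we have $D^2h_{K'}\leq rD^2h_K$, so $J\leq r^{n-1}$ and $r\leq e^{Bt}$. Likewise $r\geq e^{-Bt}$. Thus $v=O(1)$ and
\[
J=1+t\bigl((2n-1)v-nw\bigr)+O(t^2),
\]
where all constants depend only on $n$ and $B$.

Put $z=\Delta_Kv-nv+nw$. By \eqref{eq:HBM} and the arithmetic-geometric mean inequality, $\Delta_Kr+(n-1)r\geq(n-1)J^{1/(n-1)}$. Hence $z\geq-Ct$.

Let a bar denote the mean over $K$ of a zero-homogeneous function. Minkowski's inequality $\cV(K'[n-1],K)^n\geq\Vol(K')^{n-1}\Vol(K)$ reads
\[
\bar J\geq\bigl(\overline{rJ}/\bar J\bigr)^{n-1}=1+(n-1)t\bar v+O(t^2).
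\]
Therefore $\bar z=n(\bar w-\bar v)\leq Ct$, and so $\overline{|z|}\leq3Ct$. The maximum principle gives $|G_Kw|\leq B$. Thus $y=v-G_Kw$ satisfies $y=O(1)$ and $\Delta_Ky-ny=z$. The lemma follows from $(\sL_K+n\sM_K)(y)=-\sM_K(y,z)$.
\end{proof}

\begin{proposition}\label{prop:mixed}
For every $K\in\cK$,
\begin{equation}\label{eq:minmax}
\lambda_k(K)=\inf_W\max_{0\neq\phi\in W}\frac{\se_K(\phi)}{\sm_K(\phi)},
\end{equation}
where $W\subseteq\cD$ ranges over the $(k+1)$-dimensional spaces on which $\sm_K$ is positive definite. For $K\in\cK_e$ the even analogue holds, and
\begin{equation}\label{eq:rayleigh}
\lambda_{1,e}(K)=\inf_\phi\frac{\se_K(\phi)}{\min_{c\in\R}\sm_K(\phi-ch_K)}.
\end{equation}
Here $\phi$ may range either over the functions $h_L$ with $L\in\cK_e$, or over the functions $\psi h_K$ with $\psi\in C^2(\Sn)$ even. Vanishing denominators are excluded.
\end{proposition}

The first choice in \eqref{eq:rayleigh} is Milman's $\lambda^C_{1,e}$ \cite[Sec.~1.4]{Mil24}. The second is the definition of He and Liu \cite[Sec.~1]{HL25}: by (A) and \eqref{eq:forms}, $K\mapsto\se_K(\psi h_K)$ is the Hausdorff-continuous extension of the smooth Dirichlet energy of $\psi$. The definition in \cite{KM22}, a lower limit along smooth bodies, agrees with ours by continuity.

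\begin{proof}
Take $K_j$ from Lemma~\ref{lem:approx}. Given $W$, approximate a basis in $\cD$ by smooth functions and apply \eqref{eq:forms} on $K_j$. Letting $j\to\infty$ gives ``$\leq$'' in \eqref{eq:minmax}.

For the converse, assume $\lambda_k(K)<\infty$, and let $f_0,\dots,f_k$ be orthonormal eigenfunctions for $\lambda_0,\dots,\lambda_k$. They lie in the range of $G_K$, which is bounded from $L^2$ to the form domain. So there are smooth $w_a$ such that $G_Kw_a$ is arbitrarily close to $f_a$ with respect to $\sL_K+\sM_K$. Since
\[
\sL_{K_j}(G_{K_j}w_a,G_{K_j}w_b)=n\sM_{K_j}(w_a-G_{K_j}w_a,G_{K_j}w_b),
\]
the energy and mass Gram matrices of the $G_{K_j}w_a$ converge to those of the $G_Kw_a$. Fix $t$ and apply Lemma~\ref{lem:convex} to $K_j$ and $w_a$. By Blaschke's selection theorem, the resulting bodies converge along a subsequence to bodies $K_a'\in\cK$. Put $\phi_a=(h_{K'_a}-h_K)/t$. By \eqref{eq:forms} and joint continuity, the Gram matrices of the $\phi_a$ for $\se_K$ and $\sm_K$ differ by $O(\sqrt t)$ from those of the $G_Kw_a$ for $\sL_K$ and $\sM_K$. This proves \eqref{eq:minmax}. The even case is identical.

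Since $\se_K(h_K,\cdot)=0$, the choice $W=\operatorname{span}\{h_K,\phi\}$ gives ``$\leq$'' in \eqref{eq:rayleigh}. For the converse, use the even construction with $k=1$. By Lemma~\ref{lem:convex}, also $\sm_K(\phi_1,h_K)=\sM_K(G_Kw_1,1)+O(\sqrt t)$. So the quotient of $\phi_1$ is arbitrarily close to $\lambda_{1,e}(K)$, and it equals the quotient of $h_L$ for $L=K_1'$. Finally, take smooth origin-symmetric $L_j\to L$. By (A), $(h_{L_j}/h_{K_j})h_K\to h_L$ in $\cD$, which settles the second choice.
\end{proof}

\section{Optimality of the estimates}

\begin{proposition}\label{prop:sharp}
Let $P\in\cK$ be a simple polytope with $\lambda=\lambda_k(P)<\infty$, and let $\varepsilon>0$. For all small $t>0$ there is a polytope $P_t$ with $P\subseteq P_t\subseteq(1+t)P$ and
\[
\lambda_k(P_t)\geq\lambda+t\bigl(2\lambda(\lambda-n+1)-\varepsilon\bigr).
\]
The same holds for $\lambda_{k,e}$ within $\cK_e$.
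\end{proposition}

\begin{proof}
Write $h=h_P$, and let $N>k$ be the number of facets. Choose $z_i$ in the relative interior of each facet $F_i$. For $\eta>0$ put
\[
Q_\eta=\operatorname{conv}\bigl(P\cup\{(1+\eta)z_i\}_i\bigr),\qquad\psi=(h_{Q_\eta}-h)/\eta.
\]
Then $0\leq\psi\leq h$ and $\psi(u_i)=h_i$. At any other $\xi\in\Sn$ we have $\max_i\ip{z_i}\xi<h(\xi)$, so $\psi(\xi)=0$ for small $\eta$. For $0\leq t\leq\eta/2$ let
\[
P_t=(1-t/\eta)P+(t/\eta)Q_\eta,\qquad h_{P_t}=h+t\psi.
\]
Then $P\subseteq P_t\subseteq(1+t)P$, and the normal fan of $P_t$ refines that of $P$.

Since $P$ is simple, each facet function $f$ on $P$ determines a unique function $\phi$ that is linear on the normal cones of $P$ and satisfies $\phi(u_i)=h_if_i$. Define a facet function on $P_t$ by $T_tf=\phi/h_{P_t}$. The map $T_t$ is linear and injective. There is $c>0$ such that, whenever $\sM_P(f)=1$, the functions $h\pm c\phi$ are support functions of polytopes $P^\pm\in\cK$ with the normal fan of $P$ \cite[Sec.~2.4]{Sch14}.

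Below, $\sM_P(f)=1$ and $r=\sL_P(f)$. The constants $C$ and those in $O(\cdot)$ depend only on $P$ and $\eta$. The symbol $o(1)$ denotes a term that tends to zero as $\eta\to0$, uniformly in $f$ and $t$.

\emph{Step 1: the Rayleigh quotient of $T_tf$.} For $n\geq3$, the measure $S(\phi,\phi,P[n-3])$ is carried by the $u_i$, where $\psi=h$. Hence
\begin{equation}\label{eq:Nexp}
-n(n-1)\cV(\phi,\phi,P_t[n-2])=(r-n+1)\bigl(1+(n-2)t\bigr)+O(t^2).
\end{equation}
For $n=2$ this is immediate from \eqref{eq:forms}. By (A), $\phi^2/h\in\cD$. The symmetry of mixed volumes gives
\[
\frac d{dt}\Big|_{t=0}\sm_{P_t}(\phi)=-1+(n-1)\int_{\Sn}\psi\,dS(\phi^2/h,P[n-2]).
\]
The signed measure here is finite and does not depend on $\eta$. By dominated convergence, only its atoms at the $u_i$ contribute as $\eta\to0$. The difference
\[
\phi^2/h-(2f_i\phi-f_i^2h)=(\phi-f_ih)^2/h
\]
vanishes to second order at $u_i$. Thus (B) and \eqref{eq:area} give
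\[
(n-1)h_i\,S(\phi^2/h,P[n-2])(\{u_i\})=m_i\bigl(2f_i(\Delta_Pf)_i+(n-1)f_i^2\bigr).
\]
The sum over $i$ is $n-1-2r$. The convergence is uniform in $f$, since we are dealing with quadratic forms on a finite-dimensional space. Therefore
\[
\sm_{P_t}(\phi)=1+t\bigl(n-2-2r+o(1)\bigr)+O(t^2).
\]
Combining this with \eqref{eq:Nexp} and \eqref{eq:forms}, we obtain
\[
\frac{\sL_{P_t}(T_tf)}{\sM_{P_t}(T_tf)}=r+2tr(r-n+1)+t\,o(1)+O(t^2).
\]
For small $t$, the function $r+2tr(r-n+1)$ is increasing in $r\geq0$. Hence the $k$th min-max value of the quotient on the range $W$ of $T_t$ is
\begin{equation}\label{eq:ritz}
\tilde\lambda_k(t)=\lambda+2t\lambda(\lambda-n+1)+t\,o(1)+O(t^2).
\end{equation}
It remains to bound $\lambda_k(P_t)$ from below in terms of $\tilde\lambda_k(t)$.

\emph{Step 2: $W$ is almost invariant.} Put $y=\Delta_{P_t}T_tf-T_t\Delta_Pf$. By \eqref{eq:area},
\[
\Delta_{P_t}T_tf+(n-1)T_tf=(n-1)\frac{dS(\phi,P_t[n-2])}{dS_{P_t}}.
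\]
At each $u_i$ the right side is a quotient of polynomials in $t$ whose denominator is positive at $t=0$. So $y=O(t)$ on these facets. The remaining facets of $P_t$ have total mass $O(t)$. Since $\frac12P=\frac14P^++\frac14P^-$ is a Minkowski summand of $P_t$, we have $0\leq S(P^\pm,P_t[n-2])\leq4S_{P_t}$. As $2c\phi=h_{P^+}-h_{P^-}$, it follows that $y=O(1)$ on all facets. Hence $\sM_{P_t}(y)=O(t)$.

\emph{Step 3: comparison of $\lambda_k(P_t)$ with $\tilde\lambda_k(t)$.} In the $\sM_{P_t}$-orthogonal decomposition $W\oplus W^\perp$ of the facet functions on $P_t$, write
\[
-\Delta_{P_t}=\begin{pmatrix}A&B^*\\B&E\end{pmatrix}.
\]
The eigenvalues of $A$ are the $\tilde\lambda_j(t)$, so $\norm A\leq C$. By Step 2, $\norm B\leq C\sqrt t$. Since $\lambda_N(P)=\infty$, Theorem~\ref{thm:all}(i) gives $\lambda_N(P_t)\geq1/(2t)$. For a unit vector $v\in W^\perp$, the test space $W\oplus\R v$ shows that
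\[
\frac1{2t}\leq\max\{\norm A,\ip{Ev}v\}+\norm B.
\]
Thus $E\geq1/(3t)$ for small $t$. Using $2|\ip{Bu}v|\leq6t\norm B^2|u|^2+|v|^2/(6t)$, we get
\[
-\Delta_{P_t}\geq(A-Ct^2)\oplus\frac1{6t}.
\]
Hence $\lambda_k(P_t)\geq\tilde\lambda_k(t)-Ct^2$ for small $t$. In view of \eqref{eq:ritz}, it suffices to choose first $\eta$ and then $t$ small.

In the symmetric case, choose opposite points $z_i$ on opposite facets, use only even functions, and let $N$ be the number of pairs of facets.
\end{proof}

\begin{proof}[Proof of the optimality claims in Theorems~\ref{thm:even}--\ref{thm:res}]
Simple polytopes are dense in $\cK$, by generic perturbation of support numbers. They are also dense in $\cK_e$. Indeed, opposite facets do not meet, and a common point of $n+1$ facet hyperplanes from distinct pairs imposes a nontrivial linear condition on an even support vector.

If $\lambda_k(K)=n-1$, then Theorem~\ref{thm:all}(ii) follows from the upper bound. Otherwise apply Proposition~\ref{prop:sharp} to simple polytopes $P\to K$. Since $\lambda_k(P)\to\lambda_k(K)$ and $\log\dBM(P,P_t)\leq t$, this gives the lower bound. The even case with $K=B_2^n$ and $k=1$ shows that $4n(n+1)$ is optimal in Theorem~\ref{thm:even}.

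For Theorem~\ref{thm:res}, let $d=1+b/n$, $K=[-1,1]^n$ and $L=[-d,d]\times[-1,1]^{n-1}$. Let $w$ equal $\pm1$ on the facets $x_1=\pm1$ of $K$ and zero on the other facets. By \eqref{eq:area} with $\phi$ linear, $-\Delta_Kw=(n-1)w$, so $G_Kw=\frac n{2n-1}w$. On the other hand, $G_Lw$ is a facet function of $L$. By reflection symmetry, the $\sM_K$-orthogonal projection of $w$ onto the facet functions of $L$ equals $w$ on $\{|x_1|\geq d\max_{j>1}|x_j|\}$ and zero elsewhere. Its mass is $d^{1-n}\sM_K(w)$. Since $d^{n-1}\geq1+b/2$,
\[
\norm{G_K-G_L}_K\geq\tfrac12\sqrt{1-d^{1-n}}\geq\tfrac12\sqrt{b/3}\geq\tfrac14\sqrt b.\qedhere
\]
\end{proof}

\section{Large distances and the local \texorpdfstring{$L^p$}{Lp}-Brunn--Minkowski inequality}\label{sec:large}

Theorem~\ref{thm:all}(ii) shows that the exponent $2(n-1)$ in Theorem~\ref{thm:all}(i) is optimal at small distances. We now find the optimal exponent at large distances. We do not determine the exact best factor at a fixed distance.

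\begin{proposition}\label{prop:large}
If $K,L\in\cK$, $d\geq2$ and $\dBM(K,L)\leq d$, then
\[
\gamma_k(L)\leq\bigl(4(d-1)\bigr)^{n-1}\gamma_k(K)\qquad(k\geq1).
\]
For $k=n+1$ the factor cannot be replaced by a number smaller than $d^{n-1}$.
\end{proposition}

\begin{proof}
By approximation and linear invariance, assume that $K,L\in C^\infty_+$ and $K\subseteq L\subseteq dK$. Put $K_s=K+sL$. Differentiating $h_{K_s}(Dq_{K_s})=1$ gives $g=h_L/h_{K_s}$. Thus $0<g\leq d/(1+sd)$, and $\Delta g\geq-(n-1)g$ by \eqref{eq:HBM}. In the notation of Lemma~\ref{lem:eig},
\[
2\int g\,\Gamma(f,f)=\int f^2(\Delta g+2\lambda g)\geq\lambda\int gf^2.
\]
So \eqref{eq:hadamard} gives $\dot\lambda\leq\int g(|A|^2+\mu f^2)\leq\lambda\mu\max g$, and hence $\gamma_k(K_s)\leq(1+sd)^{n-1}\gamma_k(K)$. For $s=1-2/d$ we have $1+sd=d-1$ and $d(K_s,L)\leq(1+s)/(d^{-1}+s)=2$. Now apply Theorem~\ref{thm:all}(i) to $K_s$ and $L$.

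For the second claim, let $\Sigma\subseteq\R^{n-1}$ be a centered regular simplex of unit volume. For $1<z<a$ consider the frustum
\[
P_a=\{(sy,s-z):y\in\Sigma,\ 1\leq s\leq a\},
\]
which has $n+2$ facets. By symmetry, the functions that take a single value on the lateral facets form a three-dimensional invariant space. The small base, the lateral surface and the large base have masses
\[
z-1,\qquad z(a^{n-1}-1),\qquad(a-z)a^{n-1}.
\]
Linear functions $\phi$ give $n$ independent eigenfunctions with eigenvalue $n-1$. One of them takes the values $-1/(z-1)$, $-1/z$ and $1/(a-z)$ on these three pieces. Its eigenvalue equation shows that the total conductances between the lateral surface and the two bases are $(n-1)z(z-1)$ and $(n-1)z(a-z)a^{n-2}$. Taking the trace, we find that the third eigenvalue on this space is
\[
(n-1)\Bigl(z-1+\frac za+\frac{z-1+(a-z)a^{n-2}}{a^{n-1}-1}\Bigr)\longrightarrow(n-1)\frac{a^n-1}{a^n-a}\qquad(z\to1).
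\]
The limit exceeds $n-1$, so this eigenvalue is $\lambda_{n+1}$, and $\gamma_{n+1}(P_a)\to(a-1)/(a^n-1)$. If $a'-z=d(a-z)$, then $P_a\subseteq P_{a'}\subseteq dP_a$. Letting $z\to1$ and then $a\to\infty$, we get $\gamma_{n+1}(P_a)/\gamma_{n+1}(P_{a'})\to d^{n-1}$.
\end{proof}

\begin{corollary}\label{cor:Lp}
Let $-n<p<0$, and suppose that $K\in\cK_e$ satisfies
\[
\dBM(K,B_2^n)^{2(n-1)}\leq\frac{(n+1)(n-p)}{2n(1-p)}.
\]
Then $\lambda_{1,e}(K)\geq n-p$, and every $L\in\cK_e$ satisfies
\[
n(n-1)\cV(K[n-2],L[2])+(1-p)\int_{\Sn}\frac{h_L^2}{h_K}\,dS_K\leq n(n-p)\frac{\cV(K[n-1],L)^2}{\Vol(K)}.
\]
\end{corollary}

\begin{proof}
Since $\lambda_{1,e}(B_2^n)=2n$, Theorem~\ref{thm:all}(i) gives $1-(n-1)/\lambda_{1,e}(K)\geq(1-p)/(n-p)$. This is the first claim. For the second, take $\phi=h_L$ in \eqref{eq:rayleigh}.
\end{proof}

Kolesnikov and Milman \cite{KM22} related $\lambda_{1,e}$ to the local $L^p$-Brunn--Minkowski inequality and established continuity of the spectrum in the $C^2$ topology. Ivaki and Milman \cite{IM24} obtained lower bounds for $\lambda_{1,e}$ under curvature pinching, whereas Corollary~\ref{cor:Lp} assumes only two inclusions. The bound $\lambda_{1,e}\geq n$, corresponding to $p=0$, follows from the logarithmic Brunn--Minkowski inequality \cite{OAI26}, which is not used here.

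Shenfeld and van Handel applied the Bochner method to mixed volumes \cite{SvH19} and represented mixed volumes of nonsmooth bodies by self-adjoint operators \cite{SvH22}. Upper semicontinuity statements for $\lambda_{1,e}$ appear in \cite{Mil24,HL25,HI26a}, and lower semicontinuity at polyhedral limits is due to Hu and Ivaki \cite{HI26b}. He and Liu \cite{HL25} computed the first variation of $\lambda_{1,e}$ in support-function coordinates in order to exclude smooth local minimizers. A K\"ahler counterpart of the first formula in \eqref{eq:hadamard}, with the squared complex Hessian in place of $|A|^2$, was found by Apostolov, Jakobson and Kokarev \cite{AJK15}. Step 3 of Proposition~\ref{prop:sharp} is the usual quadratic residual bound for Rayleigh--Ritz values, with the spectral gap supplied by Theorem~\ref{thm:all}(i).

\begin{thebibliography}{SvH22}
\bibitem[AJK15]{AJK15} V. Apostolov, D. Jakobson, G. Kokarev, \emph{An extremal eigenvalue problem in K\"ahler geometry}, J. Geom. Phys. 91 (2015), 108--116.
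\bibitem[CW06]{CW06} K.-S. Chou, X.-J. Wang, \emph{The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry}, Adv. Math. 205 (2006), 33--83.
\bibitem[HL25]{HL25} W. He, J. Liu, \emph{On the uniqueness of even $L^p$ Minkowski problem}, arXiv:2510.21530.
\bibitem[HI26a]{HI26a} Y. Hu, M. N. Ivaki, \emph{Centro-affine spectral geometry of polytopes}, arXiv:2609.21670.
\bibitem[HI26b]{HI26b} Y. Hu, M. N. Ivaki, \emph{Continuity of the centro-affine spectral gap for polytopes}, arXiv:2611.39964.
\bibitem[IM24]{IM24} M. N. Ivaki, E. Milman, \emph{$L^p$-Minkowski problem under curvature pinching}, Int. Math. Res. Not. (2024).
\bibitem[KM22]{KM22} A. V. Kolesnikov, E. Milman, \emph{Local $L^p$-Brunn--Minkowski inequalities for $p<1$}, Mem. Amer. Math. Soc. 277 (2022), no. 1360.
\bibitem[Mil24]{Mil24} E. Milman, \emph{A sharp centro-affine isospectral inequality of Szeg\H{o}--Weinberger type and the $L^p$-Minkowski problem}, J. Differential Geom. 127 (2024); arXiv:2103.02994.
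\bibitem[Mil25]{Mil25} E. Milman, \emph{Centro-affine differential geometry and the log-Minkowski problem}, J. Eur. Math. Soc. 27 (2025); arXiv:2104.12408.
\bibitem[OAI26]{OAI26} OpenAI, \emph{The logarithmic Brunn--Minkowski conjecture}, preprint (2026), github.com/openai/math.
\bibitem[Sch14]{Sch14} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem[SvH19]{SvH19} Y. Shenfeld, R. van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. 147 (2019), 5385--5402.
\bibitem[SvH22]{SvH22} Y. Shenfeld, R. van Handel, \emph{The extremals of Minkowski's quadratic inequality}, Duke Math. J. 171 (2022), 957--1027.
\end{thebibliography}
\end{document}
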